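\documentclass[10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf Supersonic Vortex Sheets with Surface Tension:\\ Nonlinear Instability and Failure of the\\ Zero-Surface-Tension Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vortex sheets of the 2D compressible Euler equations are known to exist locally in time in two situations: when the surface tension $\sigma$ is positive, and when $\sigma=0$ and the velocity jump is sufficiently supersonic. We prove that the limit $\sigma\to0$ does not connect these two theories. If the jump exceeds the sum of the sound speeds, then for every $\sigma>0$ the planar sheet has exactly two growing modes at every nonzero wave number, and it is nonlinearly unstable. For generic smooth data in a class that is independent of $\sigma$ and compatible to all orders, the solutions cannot remain uniformly Lipschitz as $\sigma\to0$ on any time interval. We also construct exact solutions whose data converge to the planar sheet in every Gevrey class, but which deviate from it by a fixed amount at times tending to zero. The proofs rest on a splitting of the pressure that yields a scalar equation for the front.
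\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We consider two barotropic fluids in the plane, occupying the regions $\{\pm(y-\psi(t,x))>0\}$ on the two sides of a moving front. Their pressures $p^\pm$ and velocities $u^\pm=(u_1^\pm,u_2^\pm)$ solve
\begin{equation}\label{euler}
\begin{cases}
(\p_t+u^\pm\cdot\nabla)p^\pm+\rho^\pm(c^\pm)^2\,\nabla\cdot u^\pm=0&\text{for }\pm(y-\psi)>0,\\
\rho^\pm(\p_t+u^\pm\cdot\nabla)u^\pm+\nabla p^\pm=0&\text{for }\pm(y-\psi)>0,\\
\p_t\psi=u_2^\pm-u_1^\pm\p_x\psi&\text{for }y=\psi,\\
p^+-p^-=\sigma\,\p_x\Big(\dfrac{\p_x\psi}{\sqrt{1+(\p_x\psi)^2}}\Big)&\text{for }y=\psi.
\end{cases}
\end{equation}
Here $\sigma\ge0$ is the surface tension, $\rho^\pm=\varrho_\pm(p^\pm)$ is the density, and $c^\pm=\varrho_\pm'(p^\pm)^{-1/2}$ is the sound speed. The functions $\varrho_\pm$ are smooth on an open interval $J$, with $\varrho_\pm>0$ and $\varrho'_\pm>0$. They may differ from each other.

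By a \emph{classical solution} we mean one for which $(p^\pm,u^\pm)$ is $C^1$ up to the front, $\psi$ is $C^2$, these functions and derivatives are bounded, and $p^\pm$ stays in a compact subset of $J$.

For every $\sigma\geq0$, system \eqref{euler} has the \emph{planar vortex sheet}
\begin{equation}\label{planar}
\psi=0,\qquad p^\pm=\bar p\in J,\qquad u^\pm=(\bar u_\pm,0),
\end{equation}
where we may assume $\bar u_+\ge\bar u_-$. We denote its densities and sound speeds by $\rho_\pm$ and $c_\pm$. We call the sheet \emph{supersonic} if
\begin{equation}\label{super}
\bar u_+-\bar u_->c_++c_-.
\end{equation}

\subsection{Flattening the front}
On the fixed half-planes $\{\pm y>0\}$ we use the unknowns
\[
W^\pm=(q^\pm,v^\pm,w^\pm):=(p^\pm-\bar p,\ u_1^\pm-\bar u_\pm,\ u_2^\pm)\big(t,x,y+\psi(t,x)\big).
\]
Write the first two lines of \eqref{euler} in the form $\p_t+A_\pm\p_x+B_\pm\p_y$, where the matrices $A_\pm,B_\pm$ are functions of $W^\pm$. Put $D_\pm=\p_t+\bar u_\pm\p_x$ and
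\[
\mathcal L_\pm W:=\Big(D_\pm q+\rho_\pm c_\pm^2(\p_xv+\p_yw),\ \ D_\pm v+\rho_\pm^{-1}\p_xq,\ \ D_\pm w+\rho_\pm^{-1}\p_yq\Big).
\]
Then \eqref{euler} is equivalent to
\begin{equation}\label{lin}
\begin{cases}
\mathcal L_\pm W^\pm=F^\pm&\text{for }\pm y>0,\\
D_\pm\psi-w^\pm=G^\pm&\text{for }y=0,\\
q^+-q^--\sigma\p_x^2\psi=H&\text{for }y=0,
\end{cases}
\end{equation}
with the following sources, in which we omit the signs $\pm$:
\begin{equation}\label{nonlin}
\begin{aligned}
F&=-\big(A(W)-A(0)\big)\p_xW-\big(B(W)-B(0)\big)\p_yW+\big(\p_t\psi+\p_x\psi\,A(W)\big)\p_yW,\\
G&=-v\,\p_x\psi,\qquad H=\sigma\big((1+(\p_x\psi)^2)^{-3/2}-1\big)\p_x^2\psi.
\end{aligned}
\end{equation}
We also refer to \eqref{lin} with given sources as the linearized problem.

\subsection{Previous results}

\emph{Without surface tension.} Miles \cite{Miles} found that the Kelvin--Helmholtz instability of a 2D sheet disappears at large Mach numbers. For two identical fluids the condition is $\bar u_+-\bar u_->2\sqrt2\,c$. Under this condition, Coulombel and Secchi \cite{CS04,CS08} proved the existence of solutions for small, smooth, compactly supported perturbations of \eqref{planar} that satisfy the compatibility conditions. Morando, Trebeschi and Wang \cite{MTW} treated nonisentropic flow, where the threshold is $(c_+^{2/3}+c_-^{2/3})^{3/2}$. All these sheets satisfy \eqref{super}.

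\emph{With surface tension.} For fixed $\sigma>0$, Stevens \cite{Stevens} proved short-time existence in 3D at any Mach number. Zhang \cite{Z1} did so for current-vortex sheets in 2D and 3D. The existence time in these results depends on $\sigma$.

\emph{The limit $\sigma\to0$.} For one-phase flows the limit holds under the Rayleigh--Taylor sign condition, which is also the condition for well-posedness at $\sigma=0$. See Ambrose--Masmoudi \cite{AM} for incompressible fluids, and Coutand--Hole--Shkoller \cite{CHS} and Luo--Zhang \cite{LZ} for compressible liquids. For compressible two-phase flows, the best result known to us is due to Zhang \cite{Z2}. It justifies the limit for current-vortex sheets that are stabilized by a magnetic field. Its hypotheses force a subsonic jump and exclude the Euler equations.

\emph{Supersonic instabilities.} Chang and Russell \cite{CR} showed by a formal linear analysis that a supersonic gas stream amplifies capillary waves on a liquid layer. Effects of this kind are usually explained through waves of negative energy; see Cairns \cite{Cairns}. Giving the sheet a finite thickness also produces growing modes at supersonic speeds \cite{BDB,WWWZ}. We therefore make no claim to the physical mechanism. We know of no rigorous nonlinear instability result for supersonic solutions of \eqref{euler} with $\sigma>0$.

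\subsection{The goal of this paper}
In each of the convergence results above, the condition that makes the problem with $\sigma=0$ well-posed also gives estimates that are uniform in $\sigma$. This leads to the following question, which to our knowledge has remained open.
\begin{center}
\emph{Are the supersonic vortex sheets of Coulombel and Secchi the limits, with uniform estimates,\\ of vortex sheets with small surface tension?}
\end{center}
We answer it in the negative. Uniform estimates fail already in the Lipschitz norm. They fail for every supersonic planar state and for all pressure laws.

\subsection{The main theorems}
For $\re\tau>0$ and $k\in\R$, set
\begin{equation}\label{symbol}
s_\pm=\tau+ik\bar u_\pm,\qquad m_\pm=\sqrt{k^2+s_\pm^2/c_\pm^2},\qquad
\DD_\sigma(\tau,k)=\frac{\rho_+s_+^2}{m_+}+\frac{\rho_-s_-^2}{m_-}+\sigma k^2,
\end{equation}
where $\re m_\pm>0$. The homogeneous linearized problem has a nonzero solution that is proportional to $e^{\tau t+ikx}$ and decays in $y$ exactly when $\DD_\sigma(\tau,k)=0$; see Section \ref{s:split}.

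\begin{thm}[\textbf{Growing modes}]\label{t:modes}
Let $\sigma>0$ and $k\ne0$.
\begin{enumerate}
\item[(a)] If \eqref{super} holds, then $\DD_\sigma(\cdot,k)$ has exactly two zeros in $\{\re\tau>0\}$, counted with multiplicity. Their largest real part is $\sigma^{-1}\Gamma(\sigma|k|)$. Here $\Gamma$ is a continuous positive function on $(0,\infty)$, independent of $\sigma$, that tends to $0$ at $0$ and at $\infty$.
\item[(b)] If $\bar u_+-\bar u_-<c_++c_-$, then there is $\kappa_0$ such that $\DD_\sigma(\cdot,k)$ has no zero in $\{\re\tau>0\}$ whenever $\sigma|k|\ge\kappa_0$.
\end{enumerate}
\end{thm}

Thus surface tension stabilizes short waves below the threshold \eqref{super}, and it stabilizes no wave above it. Under \eqref{super} we fix $k_*>0$ and $\tau_*$ such that
\begin{equation}\label{star}
\DD_1(\tau_*,k_*)=0,\qquad \re\tau_*=\gamma_*:=\max\Gamma.
\end{equation}

The second theorem concerns data that do not depend on $\sigma$. If such a datum satisfies the pressure condition for two values of $\sigma$, its front has zero curvature. We therefore take $\psi|_{t=0}=0$, and we take $W|_{t=0}$ in the Fr\'echet space
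\[
\mathcal X:=\big\{W_0\in C^\infty(\R^2;\R^3):\ \operatorname{supp}W_0\subset[-1,1]^2,\ W_0\text{ vanishes to infinite order on }\{y=0\}\big\}.
\]
These data satisfy the compatibility conditions of all orders for all $\sigma\ge0$. Let $\mathcal O\subset\mathcal X$ be the open set of data for which $\bar p+q_0$ takes values in $J$.

\begin{thm}[\textbf{Generic failure of the limit}]\label{t:generic}
Assume \eqref{super}, and let $\sigma_j\to0$ be any sequence of positive numbers. There is a residual, hence dense, subset of $\mathcal O$ whose elements $W_0$ have the following property. For every $\nu\in(0,1)$ there are infinitely many $j$ for which \eqref{euler}, with $\sigma=\sigma_j$ and datum $(W_0,0)$, has no classical solution on $[0,\sigma^\nu]$ satisfying
\begin{equation}\label{lip}
\sup|\nabla(p^\pm,u^\pm)|\le\sigma^{-\nu}.
\end{equation}
\end{thm}

\begin{rmk}
Suppose that $\varrho_+=\varrho_-$ and $\bar u_+-\bar u_->2\sqrt2\,c$. By \cite{CS08}, every sufficiently small $W_0\in\mathcal X$ gives a classical solution on $[0,1]$ for $\sigma=0$. By Theorem \ref{t:generic}, for generic such $W_0$ there is no $T>0$ for which the problems with small $\sigma>0$ have uniformly Lipschitz solutions on $[0,T]$. In particular there is no uniform bound in $H^s$ for any $s>2$. The theorem applies to every classical solution, so its proof needs no existence or uniqueness theory.
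\end{rmk}

The third theorem shows that the instability reaches an amplitude independent of $\sigma$.

\begin{thm}[\textbf{Nonlinear instability}]\label{t:exact}
Assume \eqref{super}, and let $\varrho_\pm$ be real analytic near $\bar p$.
\begin{enumerate}
\item[(a)] For every $\sigma>0$ there is a classical solution on $(-\infty,0]$ that is $2\pi$-periodic in $x$ and has $\p_x\psi(0,\cdot)\not\equiv0$. It converges to \eqref{planar} exponentially as $t\to-\infty$, together with all its derivatives.
\item[(b)] There are constants $\eps_0,c_0,C_0>0$ with the following property. For every $\sigma=k_*/n\le1$ with $n\in\mathbb N$, and every $T>0$, there is a $2\pi$-periodic classical solution on $[0,T]$ such that, at $t=0$ and for all multi-indices $\alpha$,
\begin{equation}\label{small}
e^{c_0|y|/\sigma}|\p_{t,x,y}^\alpha W^\pm|+|\p_{t,x}^\alpha\psi|\le C_0\,(C_0/T)^{|\alpha|}\,|\alpha|!\ e^{-c_0T/\sigma},
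\end{equation}
while at $t=T$
\begin{equation}\label{large}
\|\p_x\psi\|_{L^\infty}\ge\eps_0,\qquad\|q^\pm\|_{L^\infty}\ge\eps_0,\qquad\|\p_xq^\pm\|_{L^\infty}\ge\eps_0/\sigma.
\end{equation}
\end{enumerate}
\end{thm}

\begin{rmk}
For fixed $T$, the data in (b) converge to the planar sheet in an analytic norm whose radius is proportional to $T$. For $T=1/|\log\sigma|\to0$, they converge in every Gevrey class of index $s>1$, because
\[
(C_0/T)^j\le(j!)^{s-1}\exp\big((s-1)(C_0/T)^{1/(s-1)}\big).
\]
In both cases the planar sheet solves the limit problem, and the solutions do not converge to it uniformly. They are also solutions of the nonisentropic system with piecewise constant entropy, and of the 3D system.
\end{rmk}

\begin{rmk}
We treat perturbations of planar sheets only. The deviation in \eqref{large} is confined to a layer of width $O(\sigma)$, so convergence in $L^2$ is not excluded. Nor do we decide whether the limit holds for analytic data on time intervals that are short compared with the radius of analyticity.
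\end{rmk}

\subsection*{List of notations}
\begin{itemize}
\item We omit the signs $\pm$ in formulas that hold on both sides. The norm of a pair $W^\pm$ is the sum of the two norms. The components of $F$ are $F_0,F_1,F_2$.
\item $\DD:=\DD_1$, $\ Z:=\rho_+c_++\rho_-c_-$, $\ c_{\max}:=\max c_\pm$, and $\langle k\rangle:=(1+k^2)^{1/2}$.
\item $|\cdot|_s$ is the norm of $H^s(\R)$. Constants $C$ never depend on $\sigma$.
\end{itemize}

\section{Outline of the method}

\subsection{A scalar equation for the front}
Our reduction to the front resembles the idea that Luo and Zhang \cite[Section 7]{LZ} used, following Shatah and Zeng \cite{SZ}, for the incompressible limit of a one-phase liquid. They split the pressure into a part determined by boundary values through a Dirichlet-to-Neumann operator and a wave part. This gives an equation for the free surface alone, in which surface tension supplies extra regularity.

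We make a similar splitting on each side of the sheet. Since the flow is supersonic, it involves the acoustic extension, whereas \cite{LZ} uses the harmonic one. The resulting equation is \eqref{front}, with symbol $\DD_\sigma$. For $\sigma=0$, an equation of this type was derived in \cite{MST}.

The equation explains the instability. The neutral modes of a supersonic sheet radiate sound into both fluids. At their frequencies $\DD_0$ is purely imaginary, so the real term $\sigma k^2$ pushes its zeros off the imaginary axis. At high frequencies, on the other hand, $|\DD|\gtrsim|\tau|+k^2$. This gain of regularity gives a linear estimate with no loss of derivatives in the interior (Proposition \ref{p:lin}).

\subsection{A constraint satisfied by Lipschitz solutions}
At the scale $\sigma$, a solution obeying \eqref{lip} has a small gradient. Proposition \ref{p:lin} then allows us to treat all nonlinear terms as perturbations for a time $O(\sigma|\log\sigma|)$. Evaluating \eqref{front} at the zero $(\tau_*,k_*)$ gives a constraint on the initial datum, and generic data violate it. Comparing nonlinear errors with the fastest linear growth is a classical strategy; see Guo--Strauss \cite{GS} and Grenier \cite{Gr}.

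\subsection{A convergent expansion}
For Theorem \ref{t:exact} we sum a power series in the most unstable mode. Related constructions appear in Duchon--Robert \cite{DR} for incompressible sheets and in Grenier--Nguyen \cite{GN} for boundary layers. At order $n$ every derivative costs a factor $n$, and inverting \eqref{lin} gains a factor $n$.

\section{The evolution equation of the front}

Dividing $t,x,y,\psi$ by $\sigma$ turns \eqref{euler} into the same system with $\sigma=1$. Correspondingly, $\DD_\sigma(\tau,k)=\sigma^{-1}\DD(\sigma\tau,\sigma k)$. From now on, the linearized problem always has $\sigma=1$.

\subsection{Bounds for the symbols}
Put $\Lambda(\tau,k):=1+\max_\pm(|s_\pm|+|k|)/|m_\pm|$.

\begin{lem}\label{l:symbol}
Let $\re\tau\ge\gamma_1>0$ and $k\in\R$. Then $\re m_\pm\ge\re\tau/c_\pm$. With a constant $C$ depending on $\gamma_1$,
\begin{gather}
\Lambda\le C\langle k\rangle^{1/2},\qquad\Lambda^2(|\tau|+|k|)\le C(|\tau|+k^2),\label{Lam}\\
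|\DD(\tau,k)|\ge C^{-1}(|\tau|+k^2)\qquad\text{if }|\tau|+|k|\ge C.\label{high}
\end{gather}
\end{lem}

\begin{proof}
We have $m^2=z_1z_2$ with $z_{1,2}=s/c\pm ik$ and $\re z_j=\re\tau/c$. Let $\theta_j=\arg z_j\in(-\frac\pi2,\frac\pi2)$. The inequality $\cos^2\frac{\theta_1+\theta_2}2\ge\cos\theta_1\cos\theta_2$ gives $\re m\ge\re\tau/c$. Since $|z_1-z_2|=2|k|$, we also have $|m|^2\ge\gamma_1|k|/c$.

Let $K$ be large, and suppose first that $|\tau|\ge K|k|$. Then $m=(s/c)(1+c^2k^2/s^2)^{1/2}$. Hence $\Lambda\le C$ and $\DD=Z\tau+k^2+O(|k|)$, with constants independent of $K$. Because $\re\tau>0$, we have $|Z\tau+k^2|\ge(Z|\tau|+k^2)/\sqrt2$. For $K$ large enough, this dominates the error $O(|k|)=O(|\tau|/K)$.

Suppose now that $|\tau|\le K|k|$. Then $|k|\ge\gamma_1/K$ and $|s|\le C|k|$. The lower bound for $|m|$ gives $\Lambda\le C|k|^{1/2}$ and $|\DD-k^2|\le C|k|^{3/2}$. In both cases \eqref{Lam} and \eqref{high} follow.
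\end{proof}

\subsection{Decomposition of the pressure}\label{s:split}
After a Fourier--Laplace transform in $(t,x)$, the interior equations become
\begin{equation}\label{ode}
sq+\rho c^2(ikv+\p_yw)=F_0,\qquad sv+ikq/\rho=F_1,\qquad sw+\p_yq/\rho=F_2.
\end{equation}
On the side $\pm y>0$, let $r=|y|$ and
\[
z=q\mp\frac{\rho s}{m}w,\qquad\tilde z=q\pm\frac{\rho s}{m}w.
\]
Eliminating $v=(F_1-ikq/\rho)/s$ shows that \eqref{ode} is equivalent to
\begin{equation}\label{diag}
\p_rz=mz-\Theta,\qquad\p_r\tilde z=-m\tilde z+\tilde\Theta,
\end{equation}
where
\[
\Theta=\frac{s}{mc^2}F_0-\frac{i\rho k}{m}F_1\mp\rho F_2,\qquad
\tilde\Theta=\frac{s}{mc^2}F_0-\frac{i\rho k}{m}F_1\pm\rho F_2.
\]
If $e^{-\beta r}W$ and $e^{-\beta r}F$ are square integrable for some $\beta<\re m$, then $z(0)=\int_0^\infty e^{-mr}\Theta\,dr$. In other words,
\begin{equation}\label{split}
q^\pm(0)=\pm\frac{\rho_\pm s_\pm}{m_\pm}\,w^\pm(0)+P^\pm[F^\pm],\qquad P^\pm[F]:=\int_0^\infty e^{-m_\pm r}\,\Theta^\pm\,dr.
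\end{equation}
The first term is the pressure generated by the motion of the boundary. The second is the wave part, namely the pressure that the source would exert on a rigid wall.

The boundary conditions read $w^\pm(0)=s_\pm\psi-G^\pm$ and $q^+(0)-q^-(0)+k^2\psi=H$. Inserting \eqref{split}, we obtain the equation of the front:
\begin{equation}\label{front}
\DD(\tau,k)\,\psi=H+\sum_\pm\frac{\rho_\pm s_\pm}{m_\pm}G^\pm-P^+[F^+]+P^-[F^-].
\end{equation}
When the sources vanish, the decaying solutions are given by
\begin{equation}\label{mode}
W^\pm=\psi\,\Big(\pm\frac{\rho_\pm s_\pm^2}{m_\pm},\ \mp\frac{iks_\pm}{m_\pm},\ s_\pm\Big)e^{-m_\pm|y|},\qquad\DD(\tau,k)\psi=0.
\end{equation}

\subsection{Proof of Theorem \ref{t:modes}}
By scaling we take $\sigma=1$. Since $\DD(\bar\tau,-k)=\overline{\DD(\tau,k)}$, we also take $k>0$. Put $\tau=-ikX$, so that $\re\tau=k\im X$. Then $\DD=k\,(k-\Phi(X))$, where
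\[
\Phi=f_++f_-,\qquad f_\pm(X)=\frac{\rho_\pm(X-\bar u_\pm)^2}{\sqrt{1-(X-\bar u_\pm)^2/c_\pm^2}},\qquad\im X>0,
\]
and the square root is the principal one. On the real axis, the boundary value of $f_\pm$ lies in
\begin{equation}\label{bv}
-i(0,\infty)\ \text{ if }X<\bar u_\pm-c_\pm,\qquad[0,\infty)\ \text{ if }|X-\bar u_\pm|<c_\pm,\qquad i(0,\infty)\ \text{ if }X>\bar u_\pm+c_\pm.
\end{equation}
At the branch points $\bar u_\pm-c_\pm$ and $\bar u_\pm+c_\pm$, the function $f_\pm$ has inverse square root singularities. At infinity, $\Phi(X)\sim iZX$.

\medskip
\emph{Part (a).} By \eqref{super}, the branch points are ordered as
\[
X_1=\bar u_--c_-\ <\ X_2=\bar u_-+c_-\ <\ X_3=\bar u_+-c_+\ <\ X_4=\bar u_++c_+.
\]
We apply the argument principle to $\Phi-k$ on a large upper half-disc, indented above each $X_j$. In the limit of small indentations and large radius, the increments of the argument are as follows.
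\begin{itemize}
\item Each of the four indentations contributes $\pi/2$, and the large arc contributes $\pi$.
\item On $(-\infty,X_1)$ we have $\im\Phi<0$, and $\Phi\to-i\infty$ at both ends. On $(X_4,\infty)$ we have $\im\Phi>0$, and $\Phi\to i\infty$ at both ends. These intervals contribute $0$.
\item On $(X_1,X_2)$ we have $\im\Phi<0$, and on $(X_3,X_4)$ we have $\im\Phi>0$. At all four ends $\re\Phi\to+\infty$ while $\im\Phi$ stays bounded. These intervals contribute $0$.
\item On $(X_2,X_3)$ the function $\Phi$ is purely imaginary, so $\re(\Phi-k)=-k<0$. It runs from $i\infty$ to $-i\infty$. This interval contributes $\pi$.
\end{itemize}
In particular $\Phi-k$ has no real zero. The total increment is $4\pi$, so there are exactly two zeros in the upper half-plane.

As their number is constant, the zeros depend continuously on $k$ by Rouch\'e's theorem. Hence $\Gamma$ is continuous and positive. The zeros $X$ remain bounded as $k\to0$, because $\Phi\sim iZX$, and so $\Gamma(k)\to0$. Finally, \eqref{high} with arbitrary $\gamma_1>0$ shows that $\Gamma(k)\to0$ as $k\to\infty$.

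\medskip
\emph{Part (b).} Choose a real $X_0$ with $|X_0-\bar u_\pm|<c_\pm$ for both signs. Put $\kappa_0=\Phi(X_0)$ and $Q(X)=(\Phi(X)-\kappa_0)/(X-X_0)$. By \eqref{bv}, $\im Q\ge0$ on the real axis. Moreover $Q\to iZ$ at infinity, and the singularities of $Q$ have order $1/2$. The Phragm\'en--Lindel\"of principle gives $\im Q>0$ for $\im X>0$. For $k\ge\kappa_0$, it follows that
\[
\im\frac{\Phi(X)-k}{X-X_0}=\im Q+(k-\kappa_0)\frac{\im X}{|X-X_0|^2}>0.
\]
Hence $\Phi(X)\ne k$. \qed

\section{Estimates for the linearized problem}

For the rest of the paper we assume \eqref{super}. Put
\[
\beta:=\frac{\gamma_*}{2c_{\max}},\qquad\|f\|_\beta:=\|e^{-\beta|y|}f\|_{L^2}.
\]
The norm is taken in $(x,y)$, or in $y$ alone for transformed functions. By Lemma \ref{l:symbol}, $\re m_\pm\ge2\beta$ whenever $\re\tau\ge\gamma_*$.

\begin{lem}\label{l:lower}
If $\re\tau=\gamma_*+\eps$ with $0<\eps\le1$, and $k\in\R$, then $|\DD(\tau,k)|\ge C^{-1}\eps^2(|\tau|+k^2)$.
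\end{lem}

\begin{proof}
By \eqref{high}, it suffices to consider a compact subset of $\{\gamma_*\le\re\tau\le\gamma_*+1,\ k\in\R\}$. We may work locally near a zero of $\DD$ in this set. Such a zero has $k\ne0$, because $\DD(\tau,0)=Z\tau$. By Theorem \ref{t:modes}, its multiplicity in $\tau$ is at most two.

By the Weierstrass preparation theorem, $\DD$ is locally a nonvanishing function times a monic polynomial in $\tau$ of degree at most two. For real $k$, the roots of this polynomial have real part at most $\gamma_*$. Its modulus is therefore at least $\eps^2$.
\end{proof}

\begin{prop}\label{p:lin}
Let $\gamma=\gamma_*+\eps$ with $0<\eps\le1$. Let $(W,\psi)$ solve \eqref{lin} with $\sigma=1$ for $t\in\R$, and have compact support in $t$. Assume that $\|W\|_\beta$, $\|\nabla_{t,x,y}W\|_\beta$, $|\p_t\psi|_0$ and $|\psi|_2$ belong to $L^2_t$. Then
\begin{equation}\label{linest}
\Big\|e^{-\gamma t}\big(\|W\|_\beta+|\p_t\psi|_0+|\psi|_{3/2}\big)\Big\|_{L^2_t}\le C\eps^{-2}\,\Big\|e^{-\gamma t}\big(\|F\|_\beta+|G|_{1/2}+|H|_0\big)\Big\|_{L^2_t}.
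\end{equation}
\end{prop}

\begin{proof}
By Plancherel's theorem, it suffices to prove the corresponding bound for fixed $(\tau,k)$ with $\re\tau=\gamma$. Since $\re m\ge2\beta$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{P}
|P[F]|\le C\Lambda\|F\|_\beta.
\end{equation}

\emph{The front.} From \eqref{front}, \eqref{P} and Lemma \ref{l:lower},
\[
\eps^2(|\tau|+k^2)|\psi|\le C\Lambda\big(\|F\|_\beta+|G|+|H|\big).
\]
By \eqref{Lam}, both $\Lambda^2(|\tau|+|k|)$ and $\Lambda\langle k\rangle^{3/2}$ are at most $C(|\tau|+k^2)$. Therefore
\begin{equation}\label{psi}
\big(\Lambda(|\tau|+|k|)+\langle k\rangle^{3/2}\big)|\psi|\le C\eps^{-2}\big(\|F\|_\beta+|G|+|H|\big).
\end{equation}

\emph{The interior.} Let $e=|q|^2/(\rho c^2)+\rho|v|^2+\rho|w|^2$. Multiply the equations \eqref{ode} by $\bar q/(\rho c^2)$, $\rho\bar v$ and $\rho\bar w$, add them, and take the real part. This gives
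\[
\gamma e+\p_y\re(q\bar w)=O(|F||W|).
\]
We integrate against $e^{-2\beta|y|}$ and use $2|qw|\le c\,e$ and $\gamma-\beta c\ge\gamma_*/2$. The result is
\[
\|W\|_\beta^2\le C\big(\|F\|_\beta^2+|q(0)||w(0)|\big).
\]
By \eqref{split} and \eqref{P}, $|q(0)|\le C\Lambda(|w(0)|+\|F\|_\beta)$. Hence
\[
\|W\|_\beta\le C\big(\|F\|_\beta+\Lambda|w(0)|\big)\le C\big(\|F\|_\beta+\Lambda(|\tau|+|k|)|\psi|+\langle k\rangle^{1/2}|G|\big).
\]
Together with \eqref{psi}, this proves \eqref{linest}.
\end{proof}

\section{Failure of the limit for generic data}

\subsection{The constraint on the initial datum}
For $0<\sigma\le1$, define the slowly varying weight
\[
\omega(x)=\sigma^{1/2}(1+\sigma^2x^2)^{-1/2}.
\]
It satisfies $|\omega|_0=\sqrt\pi$ and $|\p_x^j\omega|\le C_j\sigma^j\omega$. For $W_0\in\mathcal X$, let $V_0(x,y)=W_0(\sigma x,\sigma y)$ be the rescaled datum, and put
\[
\widehat V_0(y)=\int_\R e^{-ik_*x}\omega(x)^2V_0(x,y)\,dx.
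\]
With $P^\pm$ evaluated at $(\tau_*,k_*)$, we define a linear functional and a norm by
\[
\ell_\sigma(W_0):=P^+[\widehat V_0]-P^-[\widehat V_0],\qquad I_\sigma(W_0):=\|\omega V_0\|_\beta+\|\omega\nabla V_0\|_\beta.
\]
The Cauchy--Schwarz inequality and the definition of the weights give
\begin{equation}\label{trivial}
|\ell_\sigma(W_0)|\le CI_\sigma(W_0)\le Ce^{-\beta d/\sigma}\|W_0\|_{C^1}\qquad\text{if }W_0=0\text{ for }|y|<d.
\end{equation}
The case $d=0$ is allowed.

\begin{prop}\label{p:constraint}
Fix $\nu\in(0,1)$, $K>0$, and a compact set $\mathcal Q\subset(J-\bar p)\times\R^2$. There are $C,\sigma_0>0$ such that the following holds for $0<\sigma\le\sigma_0$. Suppose that $W_0\in\mathcal X$ takes values in $\mathcal Q$, and that \eqref{euler} has a classical solution on $[0,\sigma^\nu]$ with datum $(W_0,0)$ satisfying \eqref{lip}. Then
\begin{equation}\label{constraint}
|\ell_\sigma(W_0)|\le C\sigma^{(1-\nu)/2}I_\sigma(W_0)+C\sigma^K.
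\end{equation}
\end{prop}

\begin{proof}
We rescale so that the surface tension equals $1$, and keep the letter $\sigma$ for the small parameter. Put
\[
\eta=\sigma^{1-\nu},\qquad T=K|\log\sigma|/\gamma_*.
\]
For small $\sigma$, the rescaled solution exists on $[0,T]$, has datum $(V_0,0)$, and satisfies $|\nabla(p,u)|\le\eta$. Note that $\sigma\le\eta$, that $e^{-\gamma_*T}=\sigma^K$, and that $\eta^{1/2}T^4\to0$.

\medskip
\emph{Step 1: pointwise bounds.} Particle paths remain in their own phase, and those starting on the front remain on the front. Along a path, \eqref{euler} gives $|\frac d{dt}(p,u)|\le C\eta$ as long as $p$ stays in a fixed compact subset of $J$. Since $\eta T\to0$, a continuity argument shows that $(p,u)$ changes by at most $C\eta T$ along each path. Hence $W$ stays in a fixed compact set. Because $V_0=0$ on $\{y=0\}$, we also have $|W|\le C\eta T$ there.

Differentiating the kinematic condition in $x$ gives
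\[
|(\p_t+u_1\p_x)\p_x\psi|\le C\eta\,(1+(\p_x\psi)^2),
\]
and thus $|\p_x\psi|\le C\eta T$. The kinematic condition then bounds $\p_t\psi$, and the pressure condition bounds $\p_x^2\psi$. Altogether,
\begin{equation}\label{pointwise}
\begin{gathered}
|W|\le C,\qquad|\p_xW|+|\p_yW|\le C\eta,\qquad|\psi|\le C\eta T^2,\\
\big|W|_{y=0}\big|+|\p_t\psi|+|\p_x\psi|+|\p_x^2\psi|\le C\eta T.
\end{gathered}
\end{equation}
Define
\[
M(t):=\|\omega W\|_\beta+|\omega\p_t\psi|_0+|\omega\psi|_{3/2}.
\]
Then $M\le C$ by \eqref{pointwise}. Multiplication by a function $g(x)$ has norm at most $C\|g\|_{W^{1,\infty}}$ on $H^{1/2}(\R)$. Applying this to $g=\omega'/\omega$ gives $|\omega\p_x\psi|_{1/2}\le CM$.

From \eqref{nonlin} and \eqref{pointwise} we have
\[
|F|\le C\eta\big(|W|+|\p_t\psi|+|\p_x\psi|\big),\qquad\|v|_{y=0}\|_{W^{1,\infty}}\le C\eta T,\qquad|H|\le C\eta T|\p_x\psi|.
\]
Since $e^{-\beta|y|}\in L^2_y$, we conclude that
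\begin{equation}\label{sources}
\|\omega F\|_\beta+|\omega G|_{1/2}+|\omega H|_0\le C\eta T\,M.
\end{equation}

\emph{Step 2: localization.} Let $\chi(t)\in[0,1]$ be smooth, equal to $1$ for $t\le T-1$ and to $0$ for $t\ge T$, with $|\chi'|\le2$. For $j=1,2$ put $\theta=\chi\omega^j$. For $t>0$, the pair $(\theta W,\theta\psi)$ solves \eqref{lin} with sources
\begin{align*}
F_{(j)}&=\theta F+\big(\p_t\theta+\p_x\theta\,A(0)\big)W,\\
G_{(j)}&=\theta G+(D_\pm\theta)\psi,\\
H_{(j)}&=\theta H-2\p_x\theta\,\p_x\psi-\p_x^2\theta\,\psi.
\end{align*}
Each $x$-derivative of $\theta$ gains a factor $\sigma\le\eta$. Hence \eqref{sources} and $M\le C$ give
\begin{equation}\label{loc}
\|\omega^{1-j}F_{(j)}\|_\beta+|\omega^{1-j}G_{(j)}|_{1/2}+|\omega^{1-j}H_{(j)}|_0\le C\eta T\chi M+C|\chi'|.
\end{equation}

\emph{Step 3: an upper bound for the solution.} Let $\chi_0(t)$ be smooth, with $\chi_0(0)=1$ and $\chi_0=0$ for $t\ge1$. The pair
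\[
(\chi\omega W-\chi_0\omega V_0,\ \chi\omega\psi)
\]
vanishes at $t=0$. We extend it by zero to $t<0$ and apply Proposition \ref{p:lin} with $\gamma=\gamma_*+1/T$.

The term $\chi_0\omega V_0$ has zero trace on $\{y=0\}$, so it does not affect the boundary conditions. It adds an interior source supported in $0\le t\le1$, of norm at most $CI_\sigma(W_0)$. Put $N:=\|e^{-\gamma t}\chi M\|_{L^2(0,T)}$. Using \eqref{loc} with $j=1$ and the identity $\chi\p_t\psi=\p_t(\chi\psi)-\chi'\psi$, we get
\[
N\le CT^2\big(I_\sigma(W_0)+\eta TN+\sigma^K\big).
\]
Since $N$ is finite and $\eta T^3\to0$, it follows that
\begin{equation}\label{N}
N\le CT^2\big(I_\sigma(W_0)+\sigma^K\big).
\end{equation}

\emph{Step 4: evaluation at the zero of $\DD$.} Take $j=2$. Multiply the equations for $(\theta W,\theta\psi)$ by $e^{-\tau_*t-ik_*x}$ and integrate over $(0,T)\times\R$. The integrals converge because $\omega^2\in L^1$. We obtain \eqref{ode} and the transformed boundary conditions at $(\tau_*,k_*)$. The interior source is $\widehat V_0$ plus the transform of $F_{(2)}$. The boundary sources are the transforms of $G_{(2)}$ and $H_{(2)}$, since $\psi=0$ at $t=0$.

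The left side of \eqref{front} vanishes by \eqref{star}. We estimate the integrals in $x$ by Cauchy--Schwarz, using $|\omega|_0=\sqrt\pi$. With \eqref{P} and \eqref{loc}, this yields
\[
|\ell_\sigma(W_0)|\le C\int_0^Te^{-\gamma_*t}\big(\eta T\chi M+|\chi'|\big)\,dt\le C\eta T^{3/2}N+C\sigma^K.
\]
In the last step we used $e^{(\gamma-\gamma_*)t}\le e$ on $[0,T]$. Inserting \eqref{N} and using $\eta T^{7/2}\le\eta^{1/2}$, we obtain \eqref{constraint}.
\end{proof}

\subsection{Proof of Theorem \ref{t:generic}}
For $\nu\in(0,1)$ and $n\in\mathbb N$, let $\mathcal B_{\nu,n}$ be the set of $W_0\in\mathcal O$ such that, for every $j\ge n$, the problem with $\sigma=\sigma_j$ has a classical solution on $[0,\sigma^\nu]$ satisfying \eqref{lip}. For $\sigma<1$, this requirement becomes weaker as $\nu$ increases. Hence the set of data that fail the conclusion of the theorem is contained in the union of the $\mathcal B_{\nu,n}$ over rational $\nu$ and all $n$. By Baire's theorem, it suffices to show that each $\mathcal B_{\nu,n}$ is nowhere dense.

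Let $\mathcal V\subset\mathcal O$ be open and nonempty. Functions that vanish near $\{y=0\}$ are dense in $\mathcal X$, as one sees by cutting off and using the infinite order of vanishing. Choose such a function $W^\flat\in\mathcal V$. Choose an integer $L\ge2$ such that $\mathcal V$ contains a $C^{L-1}$-ball of $\mathcal X$ centered at $W^\flat$.

Fix a nonzero function $\phi\in C_c^\infty(-1,1)$ with $\phi\ge0$. Fix a real function $f\in C_c^\infty(0,1)$ with
\[
a:=\int_0^1e^{-m_+(\tau_*,k_*)y}f(y)\,dy\ne0.
\]
Define
\[
S_\sigma(x,y):=\sigma^L\big(0,\ 0,\ \phi(x)\cos(k_*x/\sigma)f(y/\sigma)\big)\in\mathcal X.
\]
Then $\|S_\sigma\|_{C^{L-1}}\le C\sigma$ and $I_\sigma(S_\sigma)\le C\sigma^L$. By the Riemann--Lebesgue lemma,
\[
\ell_\sigma(S_\sigma)=-\sigma^L\rho_+a\Big(\frac12\int\frac{\phi(x)}{1+x^2}\,dx+o(1)\Big)\qquad\text{as }\sigma\to0.
\]

For small $\sigma$, the set
\[
\mathcal V_\sigma:=\big\{W_0\in\mathcal V:\ \|W_0-W^\flat-S_\sigma\|_{C^1}<\sigma^{L+1}\big\}
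\]
is open and nonempty. Its elements take values in a compact set $\mathcal Q\subset(J-\bar p)\times\R^2$ that does not depend on $\sigma$. By \eqref{trivial}, the function $W^\flat$ contributes an exponentially small amount to $\ell_\sigma$ and $I_\sigma$. The remainder $W_0-W^\flat-S_\sigma$ contributes $O(\sigma^{L+1})$. Thus every $W_0\in\mathcal V_\sigma$ satisfies
\[
|\ell_\sigma(W_0)|\ge C^{-1}\sigma^L,\qquad I_\sigma(W_0)\le C\sigma^L.
\]
For small $\sigma$, these bounds contradict \eqref{constraint} with $K=L+1$. Hence, for large $j$, the nonempty open set $\mathcal V_{\sigma_j}\subset\mathcal V$ is disjoint from $\mathcal B_{\nu,n}$. \qed

\section{Construction of unstable solutions}

We again take the surface tension equal to $1$, and we now assume that $\varrho_\pm$ are analytic near $\bar p$. Put $\Gamma(0)=0$. Fix $k_0>0$ and $\tau_0$ such that
\begin{equation}\label{seed}
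\DD(\tau_0,k_0)=0,\qquad\gamma_0:=\re\tau_0\ge\Gamma(lk_0)\quad\text{for all integers }l\ge0.
\end{equation}
In this section the constants may depend on $(\tau_0,k_0)$.

For integers $a,b\ge0$ with $n:=a+b\ge1$, let
\[
\tau_{ab}=a\tau_0+b\bar\tau_0,\qquad k_{ab}=(a-b)k_0,\qquad e_{ab}=e^{\tau_{ab}t+ik_{ab}x}.
\]
Put $\beta_0=\gamma_0/(2c_{\max})$. By Lemma \ref{l:symbol}, there is $R>0$ such that, at $(\tau_{ab},k_{ab})$,
\begin{equation}\label{size}
n\gamma_0\le|s_\pm|\le Cn,\qquad2n\beta_0\le\re m_\pm\le|m_\pm|\le Rn/2.
\end{equation}
For $n\ge2$ we have $\re\tau_{ab}=n\gamma_0>\Gamma(|k_{ab}|)$, so $\DD(\tau_{ab},k_{ab})\ne0$. Moreover \eqref{high} applies to all but finitely many $(a,b)$. Therefore
\begin{equation}\label{nonres}
|\DD(\tau_{ab},k_{ab})|\ge C^{-1}(n+k_{ab}^2)\qquad\text{for }n\ge2.
\end{equation}

\subsection{The linear problem at order $n$}
For a smooth function of $r=|y|\ge0$, define
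\[
[f]_n:=\sup_{j\ge0}\ \sup_{r\ge0}\ (Rn)^{-j}e^{\beta_0r}|\p_r^jf(r)|.
\]
These norms decrease in $n$. By Leibniz's rule and the binomial theorem,
\begin{equation}\label{alg}
[fg]_{n+n'}\le[f]_n[g]_{n'},\qquad[\p_rf]_n\le Rn[f]_n.
\end{equation}

\begin{lem}\label{l:order}
Let $n\ge2$ and $[F]_n<\infty$. The problem \eqref{lin} with sources $(F,G,H)e_{ab}$ has a unique solution $(W,\psi)e_{ab}$ with $[W]_n<\infty$. It satisfies
\begin{equation}\label{order}
n[W]_n+n(n+k_{ab}^2)|\psi|\le C\big([F]_n+n|G|+n|H|\big),
\end{equation}
with $C$ independent of $(a,b)$.
\end{lem}

\begin{proof}
By \eqref{size}, $[\Theta]_n+[\tilde\Theta]_n\le C[F]_n$. The first equation in \eqref{diag} has the unique bounded solution
\[
z(r)=\int_0^\infty e^{-mr'}\Theta(r+r')\,dr'.
\]
Differentiating under the integral gives $[z]_n\le C[F]_n/n$. In particular $|P[F]|\le C[F]_n/n$.

Equation \eqref{front} now determines $\psi$. By \eqref{nonres},
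\[
(n+k_{ab}^2)|\psi|\le CE,\qquad E:=[F]_n/n+|G|+|H|.
\]
This determines $w(0)=s\psi-G$ and $\tilde z(0)=z(0)\pm2\rho s\,w(0)/m$. Both are bounded by $CE$.

We solve the second equation in \eqref{diag} with this initial value. Let $N_j=(Rn)^{-j}\sup_re^{\beta_0r}|\p_r^j\tilde z|$. Since $\re m-\beta_0\ge n\beta_0$, Duhamel's formula gives $N_0\le CE$. Differentiating the equation $j$ times and using $|m|\le Rn/2$, we get
\[
N_{j+1}\le\tfrac12N_j+[\tilde\Theta]_n/(Rn).
\]
Hence $[\tilde z]_n\le CE$. Finally,
\[
q=\frac{z+\tilde z}2,\qquad w=\pm\frac m{2\rho s}(\tilde z-z),\qquad v=\frac{F_1-ikq/\rho}s,
\]
so $[W]_n\le CE$ by \eqref{size}.
\end{proof}

\subsection{Summation of the series}

\begin{prop}\label{p:ancient}
Assume \eqref{seed}. There is a classical solution of \eqref{euler} with $\sigma=1$ on $(-\infty,0]$, of period $2\pi/k_0$ in $x$, such that
\begin{equation}\label{decay}
e^{\beta_0|y|}|\p_{t,x,y}^\alpha W|+|\p_{t,x}^\alpha\psi|\le C(C/|t|)^{|\alpha|}|\alpha|!\,e^{\gamma_0t/2}\qquad\text{for all }t<0\text{ and all }\alpha.
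\end{equation}
At $t=0$, none of the functions $\p_x\psi$, $q^\pm$, $\p_xq^\pm$ vanishes identically.
\end{prop}

\begin{proof}
We work with formal series $\sum f_{ab}e_{ab}$, multiplied by the rule $e_{ab}e_{a'b'}=e_{a+a',b+b'}$. We require the reality condition $f_{ba}=\overline{f_{ab}}$. Introduce the norms
\[
\|f\|_{\mathcal A}=\sum[f_{ab}]_n,\qquad\|g\|_{\mathcal Y}=\sum n|g_{ab}|
\]
for interior and boundary series respectively. By \eqref{alg}, $\mathcal A$ is a Banach algebra. Since $n+n'\le2nn'$, the space $\mathcal Y$ satisfies $\|gg'\|_{\mathcal Y}\le2\|g\|_{\mathcal Y}\|g'\|_{\mathcal Y}$. Since $[\cdot]_n$ decreases in $n$, we also have $\|gf\|_{\mathcal A}\le\|g\|_{\mathcal Y}\|f\|_{\mathcal A}$.

For $U=(W^+,W^-,\psi)$, put
\[
\|U\|:=\sum\big(n[W_{ab}]_n+n(n+k_{ab}^2)|\psi_{ab}|\big).
\]
This norm controls $W,\p_xW,\p_yW$ in $\mathcal A$. It also controls $W|_{y=0},\p_t\psi,\p_x\psi,\p_x^2\psi$ in $\mathcal Y$.

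Let $\mathcal N(U)=(F,G,H)$ be given by \eqref{nonlin}. The matrices $A$ and $B$ are analytic near $0$, and every term of $\mathcal N$ is at least quadratic. Thus, for small $U$ and $U'$,
\[
\|\mathcal N(U)-\mathcal N(U')\|_{\mathcal A\times\mathcal Y\times\mathcal Y}\le C(\|U\|+\|U'\|)\,\|U-U'\|.
\]
Moreover, $\mathcal N(U)$ contains only terms with $n\ge2$. On such terms, Lemma \ref{l:order} defines a bounded solution operator $\mathcal R$ for \eqref{lin}. By uniqueness, $\mathcal R$ preserves the reality condition.

Let $U_1$ be the real part of the mode \eqref{mode} at $(\tau_0,k_0)$, with front $\re e_{10}$. Its norm is finite by \eqref{size}. Fix a small $\delta>0$. The map
\[
U\mapsto\delta U_1+\mathcal R\mathcal N(U)
\]
is a contraction on the ball of radius $2\delta\|U_1\|$. Its fixed point satisfies $\|U-\delta U_1\|\le C\delta^2$.

For $t\le0$ we have $|e_{ab}|=e^{n\gamma_0t}\le1$. The series for $W$ and its first derivatives therefore converge uniformly. So do the series for $\psi$ and its first and second derivatives. Their sums are real and solve \eqref{lin}--\eqref{nonlin}.

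Each derivative in $t$, $x$ or $y$ costs at most a factor $Cn$ in the term of order $n$. For $t<0$,
\[
n^je^{n\gamma_0t}\le j!\,\big(2/(\gamma_0|t|)\big)^je^{\gamma_0t/2},
\]
which proves \eqref{decay}. At $t=0$ and $y=0$ we have, in $C^1(\R)$,
\[
\psi=\delta\cos k_0x+O(\delta^2),\qquad q^\pm=\pm\delta\re\Big(\frac{\rho_\pm s_\pm^2}{m_\pm}e^{ik_0x}\Big)+O(\delta^2).
\]
Since $s_\pm\ne0$, the last assertion holds for small $\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{t:exact}}
Given a solution $(W,\psi)$ from Proposition \ref{p:ancient} and $T\ge0$, the functions
\begin{equation}\label{rescale}
W^\sigma=W\Big(\frac{t-T}\sigma,\frac x\sigma,\frac y\sigma\Big),\qquad\psi^\sigma=\sigma\,\psi\Big(\frac{t-T}\sigma,\frac x\sigma\Big)
\end{equation}
solve the problem with surface tension $\sigma$ for $t\le T$. They are $2\pi$-periodic in $x$ if $k_0\in\sigma\mathbb N$.

For (a), recall that $\Gamma$ is positive and tends to zero at infinity. It therefore attains its maximum over $\sigma\mathbb N$ at some $k_0$. Let $\tau_0$ be a zero of $\DD(\cdot,k_0)$ with $\re\tau_0=\Gamma(k_0)$. Then \eqref{seed} holds, and \eqref{rescale} with $T=0$ is the required solution.

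For (b), take $(\tau_0,k_0)=(\tau_*,k_*)$. The solution $(W,\psi)$ is then independent of $\sigma$, and $k_*\in\sigma\mathbb N$ by assumption. At $t=0$, we apply \eqref{decay} at the time $-T/\sigma$. The factors $\sigma^{-|\alpha|}$ from \eqref{rescale} cancel, and we obtain \eqref{small}. At $t=T$, the sup norms of $\p_x\psi^\sigma$, $q^{\sigma,\pm}$ and $\sigma\p_xq^{\sigma,\pm}$ equal those of $\p_x\psi$, $q^\pm$ and $\p_xq^\pm$ at time $0$. These are positive numbers independent of $\sigma$ and $T$, which gives \eqref{large}. \qed

\end{document}
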